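# A Short Proof of the Lifting Theorem for Private Information Retrieval

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lifting Theorem of D'Oliveira and El Rouayheb turns a one-shot private information retrieval (PIR) scheme of co-dimension $r$ on $N$ servers into a scheme for $M$ messages with rate $(N-r)N^{M-1}/(N^M-r^M)$. We give a short, self-contained proof. The queries to each server are indexed by a grid and written down in one formula, so there is no refinement step, no recursion and no symbolic matrix. The rate is a ratio of two grid counts. The scheme is perfectly private, never fails to decode, and works with the given storage code over the given field.

## I. Introduction

A database of $M$ messages is spread over $N$ servers by an $(N,K)$-MDS code. A user wants one message, and no $T$ servers together should learn which one. The efficiency of a PIR scheme for this task is measured by its rate, the size of the message divided by the size of the download.

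Many known schemes are *one-shot*: $r$ servers return pure interference, which is then cancelled from the answers of the other $N-r$. Their rate is $1-r/N$ whatever the number of messages. The Lifting Theorem of D'Oliveira and El Rouayheb [1, Theorem 1], [2] improves this to

$$R=\frac{(N-r)N^{M-1}}{N^M-r^M}. \tag{1}$$

Their proof first refines the scheme for two messages. It then adds messages one at a time through a recursively defined symbolic matrix, and obtains (1) by counting the entries of that matrix.

*Related work:* PIR goes back to Chor et al. [3]. The capacity is (1) with $r=T$ for replicated data [4], and (1) with $r=K$ in the absence of collusion [5]. Freij-Hollanti et al. [6] gave a one-shot scheme with $r=K+T-1$ for generalized Reed–Solomon (GRS) storage. For some parameters the corresponding rate (1) can be exceeded [7], [8].

Holzbaur et al. [9, Appendix B] observed that the conditions stated for the refinement step do not guarantee privacy. Their repair requires the query vectors that any $T$ servers receive for one message to be linearly independent. This is possible only when $N\ge KT$ (Remark 2). The closest construction to ours is that of Sun and Zhang [10], which also tolerates faulty servers. Without faults it attains (1) with $r=K+T-1$ for GRS storage and $N\ge KT$, using random invertible matrices, auxiliary coding matrices, and blocks of queries indexed by subsets of messages.

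*Contributions:* We prove the Lifting Theorem for every one-shot scheme, with no condition relating $N$ to $KT$. Two devices shorten the argument.

- A grid of queries replaces refinement and lifting. It looks the same in every coordinate direction, and the user decodes along the direction of the desired message.
- One public precoding matrix over an extension field makes *every* basis over the base field decodable. The user can then draw bases uniformly, without conditioning on successful decoding, and privacy becomes a rank computation.

Several ingredients are borrowed. Hiding queries with random invertible matrices is due to Sun and Jafar [4]. Labelling queries by vectors that differ only in the desired coordinate comes from the non-colluding schemes of [11], [12]. Evenly spread information sets were used for PIR in [13]. We obtain ours from a form of Edmonds' base packing theorem [14], which we prove by Fujishige's minimum-norm argument [15]. The precoder is in the spirit of universal network coding [16], and of the generic matrices in [7] that serve all of the user's random choices at once. The proof assumes no result from these papers.

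## II. Setting

Write $[n]=\{1,\dots,n\}$ and let $\mathbb F$ be a finite field. Each message $W^j$, $j\in[M]$, is an $(L/K)\times K$ matrix over $\mathbb F$. The storage code is given by column vectors $g_1,\dots,g_N\in\mathbb F^K$, any $K$ of which are linearly independent. Server $i$ holds $W^1g_i,\dots,W^Mg_i$. A query is a row vector $(u^1,\dots,u^M)$, and server $i$ answers it with $\sum_j u^jW^jg_i$.

**Definition 1.** An *$(N,K,T,M)$-PIR scheme* assigns to each desired index $m\in[M]$ random lists of queries for the servers, drawn independently of the messages, with two properties.

1. *Correctness:* the answers, together with the user's random choices, always determine $W^m$.
2. *$T$-Privacy:* the joint distribution of the queries sent to any $T$ servers does not depend on $m$.

Its *rate* is $L$ divided by the total number of queries.

As in [1], the designer chooses the message length $L$. We take $T\ge1$. We also take $M\ge2$, since for $M=1$ formula (1) equals $1$, which is attained by reading $K$ servers.

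**Remark 1.** A scheme may compute in an extension $\mathbb E$ of $\mathbb F$ of degree $e$. Fix an $\mathbb F$-basis of $\mathbb E$ and read each group of $e$ rows of a message as one row over $\mathbb E$. The $g_i$ have entries in $\mathbb F$, so server $i$ still holds $W^jg_i$. Each query over $\mathbb E$ translates into $e$ queries over $\mathbb F$. Message length and download are both multiplied by $e$, so correctness, privacy and rate are unchanged.

## III. One-Shot Schemes

Let $D$ be the matrix obtained by stacking all the messages.

**Definition 2** ([1], [2])**.** A *one-shot scheme of co-dimension $r<N$* draws row vectors $q_1,\dots,q_N$ and sends $q_i$ to server $i$, after adding a vector supported on the desired message if $i>r$. It satisfies the following.

1. Any $T$ of the $q_i$ are independent and uniformly distributed.
2. The $N-r$ added vectors request linearly independent symbols.
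3. There are constants $\alpha_{ik}\in\mathbb F$ such that the decoding equations $q_iDg_i=\sum_{k\le r}\alpha_{ik}\,q_kDg_k$ hold for all $i>r$ and all $D$.

The next lemma extracts all that we need from such a scheme. If any $r$ cyclically consecutive servers can play the role of the first $r$, as the shifts in [1] presuppose, those $N$ intervals already provide the sets $I_t$ below. The middle part of the proof is needed only because Definition 2 does not promise this.

**Lemma 1.** *Given a one-shot scheme of co-dimension $r$, there are $n\ge K$ servers, which we renumber $1,\dots,n$, row vectors $h_1,\dots,h_n\in\mathbb F^n$, integers $a,b$ with $a/b=r/N$ and $K\mid b$, and sets $I_1,\dots,I_b\subseteq[n]$ such that:*

1. *any $T$ or fewer of the $h_i$ are linearly independent;*
2. *for each $t$, the matrices $g_ih_i$ with $i\in I_t$ span all of $g_1h_1,\dots,g_nh_n$;*
3. *each $i\in[n]$ belongs to exactly $a$ of the sets $I_t$.*

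*Proof.* List all possible outcomes of $(q_1,\dots,q_N)$, and let $h_i$ be the concatenation of the values of $q_i$ along this list. A linear dependence among at most $T$ of the $h_i$ would hold among the $q_i$ in every outcome, contradicting Property 1. Property 3 says that $g_iq_i=\sum_{k\le r}\alpha_{ik}g_kq_k$ in every outcome. So the matrices $v_i=g_ih_i$ obey the same equations, and they span a space of dimension at most $r$.

Call $I\subseteq[N]$ a *base* if $(v_i)_{i\in I}$ is a basis of this space. For a random base $I$, put $p_i=\Pr(i\in I)$, and choose the distribution of $I$ to minimize $\sum_i p_i^2$. Let $S$ be the set of indices at which $p_i$ is smallest. Since $\sum_ip_i\le r$, we have $p_i\le r/N$ on $S$.

For every base $I$ of positive probability, $(v_k)_{k\in I\cap S}$ spans all $v_i$ with $i\in S$. Otherwise the expansion of one such $v_i$ in the base $I$ involves some $v_k$ with $k\notin S$, and exchanging $k$ for $i$ gives another base. Moving a small probability $\varepsilon$ from $I$ to that base changes $\sum_i p_i^2$ by $2\varepsilon(p_i-p_k)+2\varepsilon^2<0$, a contradiction.

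Thus some distribution on the spanning subsets of $S$ includes each element with probability at most $r/N$. These are linear constraints with rational coefficients, so they have a rational solution. Take a common denominator $b$ divisible by $NK$, put $a=br/N$, and list the subsets with multiplicity as $I_1,\dots,I_b$. Each $i\in S$ lies in at most $a$ of them. Add it to further sets until it lies in exactly $a$.

Let $n=|S|$. As $a<b$, some $I_t$ is a proper subset of $S$, so $(v_i)_{i\in S}$ is linearly dependent. Any $K$ or fewer of the $v_i$ are independent, because the corresponding $g_i$ are independent and $h_i\ne0$. Hence $n>K$. Finally, replace the $h_i$, $i\in S$, by their images under an injective linear map from their span into $\mathbb F^n$. This preserves the linear relations among the $h_i$ and among the $g_ih_i$. ∎

The constancy of the $\alpha_{ik}$ is inessential under the large-field convention of [1]. If they vary with the outcome, take as $h_1,\dots,h_N$ a single outcome in which any $T$ of the $q_i$ are linearly independent. By a union bound, one exists when the $q_i$ have length at least $T$ and $|\mathbb F|>\binom NT$.

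We will use item 2 of the lemma in the following form. For any $n\times K$ matrix $Y$ over any extension of $\mathbb F$, we have $h_iYg_i=\operatorname{tr}(Yg_ih_i)$. Therefore

$$\text{the symbols }h_iYg_i,\ i\in I_t,\text{ determine }h_iYg_i\text{ for all }i\in[n]. \tag{2}$$

**Example 1.** The running example of [1] has $N=4$, $K=T=2$, $r=3$ and $\mathbb F=\mathbb F_3$. The $g_i$ are the transposes of $(1,0),(0,1),(1,1),(1,2)$. Let $h_i$ be these same row vectors, padded with zeros. Then $\sum_i g_ih_i=0$, so we may take $n=b=4$, $a=3$ and $I_t=[4]\setminus\{t\}$.

## IV. The Precoding Lemma

Suppose the user deals out the vectors of a basis among the servers and receives one coded symbol for each vector. In general, whether these symbols determine the message depends on the basis. A fixed precoder removes this dependence.

**Lemma 2** (The Precoding Lemma)**.** *Let $K\le n\le N$ and $\ell=nd=sK$, with $d,s$ positive integers. There are a finite extension $\mathbb E$ of $\mathbb F$ and a matrix $G\in\mathbb E^{\ell\times s}$ with the following property. For every basis $(z_{i,y})_{i\in[n],\,y\in[d]}$ of $\mathbb F^\ell$, the $\ell$ symbols $z_{i,y}GWg_i$ determine $W\in\mathbb E^{s\times K}$.*

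*Proof.* Fix a basis $z$. The map $W\mapsto(z_{i,y}GWg_i)_{i,y}$ is linear between spaces of dimension $\ell$. Its determinant $P_z(G)$ is a polynomial over $\mathbb F$ in the entries of $G$.

This polynomial is nonzero. Since $z$ is a basis, we can choose $G$ to give the vectors $z_{i,y}G$ any values we like. List the pairs $(i,y)$ server by server, and assign to them the $s$ unit vectors in cyclic order. Each unit vector is used $K$ times, and never twice at one server because $d\le s$. So every row of $W$ is read from $K$ different servers. These readings determine the row, and hence $P_z(G)\ne0$.

There are finitely many bases $z$, so $P=\prod_zP_z$ is a nonzero polynomial. Over any finite extension $\mathbb E$ with $|\mathbb E|>\deg P$, there is a matrix $G$ with $P(G)\neq0$. ∎

## V. The Lifting Theorem

### A. An Example of the Grid

Continue Example 1 with $M=2$. Every server receives the same pattern of seven queries, indexed by $(x_1,x_2)\in[4]^2$. A cell involves message $j$ exactly when $x_j=4$.

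| | $x_2=1$ | $x_2=2$ | $x_2=3$ | $x_2=4$ |
|---|---|---|---|---|
| $x_1=1$ | | | | $W^2$ |
| $x_1=2$ | | | | $W^2$ |
| $x_1=3$ | | | | $W^2$ |
| $x_1=4$ | $W^1$ | $W^1$ | $W^1$ | $W^1$ and $W^2$ |

Suppose the user wants $W^1$. The first three columns give 12 desired symbols directly. The user privately splits the last columns of the four servers into four rounds. In round $t$, server $t$ contributes its corner cell, and each other server contributes one of its three $W^2$ cells.

Within a round, the $W^2$ parts of the answers are arranged to have the form $h_iYg_i$. They sum to zero, so the round yields one more desired symbol. The rate is $16/28=4/7$. To retrieve $W^2$, the user exchanges the roles of rows and columns.

### B. The Grid Scheme

Take $n,a,b$, the $h_i$ and the $I_t$ from Lemma 1. Servers outside $[n]$ are not contacted. Put

$$X_j=\{x\in[b]^M: x_j>a\},\qquad d=|X_j|=(b-a)b^{M-1},\qquad \ell=nd,\qquad s=\ell/K.$$

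Take $\mathbb E$ and $G$ from Lemma 2. These are public. The messages are $s\times K$ matrices over $\mathbb E$, as Remark 1 allows.

For each $x\in[b]^M$, the user asks server $i\in[n]$ for

$$A_{i,x}=\sum_{j:\,x_j>a}u^j_{i,x}\,G\,W^jg_i, \tag{3}$$

with row vectors $u^j_{i,x}\in\mathbb F^\ell$ specified below. For $x\in[a]^M$ the sum is empty, so $A_{i,x}=0$ and no query is sent. The remaining queries are sent in a fixed order.

By item 3 of Lemma 1, there is for each server $i$ a permutation $\pi_i$ of $[b]$ such that

$$\pi_i(t)\le a\iff i\in I_t .$$

Let $m$ be the desired index. Write $x^{(i)}$ for the point obtained from $x$ by replacing $x_m$ with $\pi_i(x_m)$. The map $x\mapsto x^{(i)}$ permutes $[b]^M$, and it permutes $X_j$ for every $j\ne m$.

The user draws $Z^1,\dots,Z^M$ independently and uniformly from the invertible $\ell\times\ell$ matrices over the base field $\mathbb F$. The rows of $Z^j$ are cut into $d$ blocks $Z^j_x$, $x\in X_j$, of $n$ rows each. With $e_i$ the $i$-th unit row vector of $\mathbb F^n$, the user sets

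$$u^m_{i,x}=e_iZ^m_x\quad(x\in X_m),\qquad\qquad u^j_{i,x^{(i)}}=h_iZ^j_x\quad(j\ne m,\ x\in X_j). \tag{4}$$

**Theorem 1** (The Lifting Theorem)**.** *If an $(N,K)$-MDS storage code admits a one-shot scheme of co-dimension $r$ against $T$ colluding servers, then for every $M$ it admits an $(N,K,T,M)$-PIR scheme of rate*

$$\frac{(N-r)N^{M-1}}{N^M-r^M}.$$

*Proof.* We check the scheme (3)–(4).

*Correctness.* Fix $x\in[b]^M$, let $t=x_m$, and put

$$Y=\sum_{j\ne m:\ x_j>a}Z^j_x\,G\,W^j .$$

This $n\times K$ matrix does not depend on the server. By (3) and (4),

$$A_{i,x^{(i)}}=\begin{cases}h_iYg_i, & i\in I_t,\\[2pt] h_iYg_i+u^m_{i,x^{(i)}}GW^mg_i, & i\notin I_t.\end{cases}$$

By (2), the answers of the first kind let the user cancel $h_iYg_i$ from those of the second kind. Letting $x$ range over the grid, the user obtains $u^m_{i,y}GW^mg_i$ for all $i\in[n]$ and $y\in X_m$. The vectors $u^m_{i,y}$ are the rows of $Z^m$, so they form a basis of $\mathbb F^\ell$. By Lemma 2, these symbols determine $W^m$.

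*Privacy.* Let $J\subseteq[n]$ with $|J|\le T$, and fix $j$. Stack the vectors $u^j_{i,x}$, for $i\in J$ and $x\in X_j$, in a fixed order. By (4), the result is $BZ^j$ for a nonrandom matrix $B$ over $\mathbb F$. Up to the order of its rows, $B$ is block diagonal with $d$ equal blocks. The rows of a block are $(e_i)_{i\in J}$ if $j=m$, and $(h_i)_{i\in J}$ otherwise. In both cases $B$ has full row rank.

Complete $B$ to an invertible matrix $B'$. Then $B'Z^j$ is again uniform among invertible matrices. So $BZ^j$ is distributed as the first $|J|d$ rows of a uniform invertible matrix, whatever $m$ is. These stacks are independent for different $j$, and the queries sent to $J$ are a fixed function of them. Hence the distribution of those queries does not depend on $m$.

*Rate.* A message has $\ell=n(b-a)b^{M-1}$ symbols, and each of the $n$ servers returns $b^M-a^M$ symbols. Since $a/b=r/N$, the rate is

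$$\frac{(b-a)b^{M-1}}{b^M-a^M}=\frac{(N-r)N^{M-1}}{N^M-r^M}.\qquad ∎$$

**Remark 2.** The precoder is what lets the proof cover $N<KT$. To decode $L$ symbols, any scheme must send at least $L$ nonzero query vectors for the desired message. Some $T$ servers receive at least $TL/N$ of them, and these lie in a space of dimension $L/K$. They can therefore be linearly independent, as [9] requires, only if $N\ge KT$. Our privacy argument needs independence only in $\mathbb F^\ell$, before $G$ is applied.

**Remark 3.** Each set of $k\ge1$ messages is mixed in $(b-a)^ka^{M-k}$ queries per server. These are the same proportions as in the refined and lifted scheme [1, Proposition 2], and $M=2$ gives the rate $N/(N+r)$ of the Refinement Lemma. Our messages are longer than those of [1], which counts $L=N^{M-1}$ over a sufficiently large field. Here $L=e\ell$ over the original field, where $e=[\mathbb E:\mathbb F]$. One can take $e=\ell^2+\ell$, because $\deg P\le\ell\,|\mathbb F|^{\ell^2}$.

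## VI. Lifting Known Schemes

For the scheme of [6], the objects in Lemma 1 can be written down directly.

**Theorem 2.** *For GRS storage with $N\ge K+T$, there is an $(N,K,T,M)$-PIR scheme of rate*

$$\frac{(N-K-T+1)N^{M-1}}{N^M-(K+T-1)^M}.$$

*Proof.* Here $g_i=w_i(1,\beta_i,\dots,\beta_i^{K-1})^\top$, with distinct $\beta_i$ and nonzero $w_i$. Let $r=K+T-1$, $n=N$ and $h_i=(1,\beta_i,\dots,\beta_i^{T-1},0,\dots,0)$. Any $T$ of the $h_i$ are independent, by the Vandermonde determinant.

Moreover $g_ih_i=w_iV(\beta_i)$ for a single matrix polynomial $V$ of degree less than $r$. By interpolation, any $r$ of these matrices span them all. Let the $I_t$ be the $N$ cyclic intervals of length $r$, each listed $K$ times, so that $a=rK$ and $b=NK$. The conclusion of Lemma 1 holds, and the proof of Theorem 1 applies. ∎

For $K=1$ this is the capacity for replicated data [4]. For $T=1$ and an arbitrary MDS code, take $h_i=(1,0,\dots,0)$ and the same intervals with $r=K$. The scheme then attains the capacity for coded data without collusion [5].
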